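\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amssymb,amsmath,bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ra}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Quantifying Entanglement Sharing among Qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a pure state of $N$ qubits, the entanglement $Y_j$ of one party with the
rest never exceeds the sum of the other $Y_k$. Qian, Alonso and Eberly
conjectured the same for $M$-level parties. We show that the conjecture fails
whenever $M,N\ge3$, and we prove the optimal replacement for every $M$ and $N$.
The convex hull of the attainable vectors $(Y_1,\dots,Y_N)$ is an explicit
polytope, so that all linear sharing inequalities are determined. In particular
$(2-2/\sqrt3)\,Y_j\le\sum_{k\ne j}Y_k$ in every dimension, with equality
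attained for $M=3$ and $4$. For any number of qutrits we also find a nonlinear
inequality that is necessary and sufficient for attainability.
\end{abstract}

\maketitle

\noindent{\bf Introduction:} A network can use a resource only in the
allocations that physics permits. For entanglement \cite{Horodecki} these
allocations are best understood when every node is a qubit. Monogamy
\cite{CKW} then bounds from below the entanglement $Y_j$ of party $j$ with all
the others, and the polygon inequality
\beq\label{polygon}
Y_j\le\sum_{k\ne j}Y_k
\eeq
bounds it from above. Higuchi, Sudbery and Szulc \cite{HSS} found
(\ref{polygon}) as the complete constraint on the one-qubit spectra of a pure
state. Qian, Alonso and Eberly \cite{QAE} obtained it for a normalized Schmidt
weight and used its polytope to quantify sharing. On numerical evidence they
conjectured that it persists for parties with any common number $M$ of levels
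\cite{QAE,AQE}.

Later work on $M>2$ has taken two routes. Polygon inequalities have been proved
for other measures \cite{Yang,Shi}, in part from Audenaert's subadditivity
theorem \cite{Audenaert}. Dimension-dependent purity inequalities have been
found for three parties \cite{Morelli20,Morelli24}, and convex hulls of
three-party purities have recently been determined \cite{Aragon,AllLinear}. In
principle every one-party constraint follows from Klyachko's solution of the
quantum marginal problem \cite{Klyachko}. Explicit complete lists, however,
exist only for small systems such as three qutrits \cite{Franz}; see
\cite{Morelli26} for recent three-party spectral inequalities in all
dimensions. To our knowledge the conjecture has remained open.

Here we disprove it and find what holds in its place: every linear inequality
obeyed by the $Y_j$, for all $M$ and $N$, and the exact inhabitable region for
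$N$ qutrits. Complete proofs are in the Supplementary Material below.\\

\noindent{\bf {\it N}-Qudit Entanglement Sharing:} Consider a pure state of
$N\ge2$ parties with $M\ge2$ levels each. Let $\rho_j$ be the reduced state of
party $j$, $\lam^{(j)}$ its spectrum in decreasing order, and
$K_j=1/\tr\rho_j^2$ its Schmidt weight. The measure proposed in \cite{QAE} is
\beq\label{Ydef}
Y_j=1-Q_j,\qquad Q_j=\sqrt{\frac{M/K_j-1}{M-1}} .
\eeq
It runs from 0 (no entanglement) to 1 (maximal entanglement). We also write
$Y(\lam)$ and $Q(\lam)$ for these functions of a probability vector. Since
$Q_j$ is proportional to the Hilbert--Schmidt distance from $\rho_j$ to the
maximally mixed state, $Y_j$ is concave in $\rho_j$, and so it is an
entanglement monotone \cite{Vidal}.

The relevant states have the form
\beq\label{code}
|\Psi\ra=\sum_{s=0}^{M-1}\sqrt{p_s}\,|s\ra|f_2(s)\ra\cdots|f_N(s)\ra ,
\eeq
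where the $M$ strings $(f_2(s),\dots,f_N(s))$ are distinct. Party 1 has
spectrum $p$, and the spectrum of party $k$ is the distribution of $f_k(s)$. We
say that party $k$ \emph{holds} a set of labels $G\subseteq\{1,\dots,M-1\}$ if
$f_k(s)=s$ for $s\in G$ and $f_k(s)=0$ otherwise. The strings are distinct as
soon as every nonzero label is held by some party $k\ge2$. For uniform $p$ we
have $Y_1=1$, and a party holding $n$ labels has entanglement
\beq\label{yn}
y_n=1-\sqrt{\frac{(M-n)(M-n-1)}{M(M-1)}} .
\eeq
The sequence $0=y_0<y_1<\dots<y_{M-1}=1$ is strictly convex. Hence
$y_1+y_{M-2}<1$ for $M\ge3$, and \emph{the conjectured inequality fails for all
$M,N\ge3$}. The smallest example is
\beq
\frac{|000\ra+|110\ra+|202\ra}{\sqrt3},
\eeq
which has $Y_1=1$ and $Y_2=Y_3=y_*$, where
\beq
y_*=1-1/\sqrt3\approx0.423 .
\eeq

Let $J$ be the concave piecewise linear function with nodes $J(y_n)=n$,
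continued by $J(y)=M-1$ for $y\ge1$. It converts an entanglement into a number
of labels. Our first main result is that for $M\ne4$ every pure state satisfies
\beq\label{main}
\sum_{k\ne j}J\!\left(\frac{Y_k}{Y_j}\right)\ge M-1
\eeq
for each $j$ with $Y_j>0$. For qubits $J(y)=\min(y,1)$, and (\ref{main}) is the
polygon inequality (\ref{polygon}).

There is a linear form of this result that also covers $M=4$. Let $\mathcal G$
be the set of vectors $(y_{n_k})_{k\ne j}$ with integers $n_k\ge0$ summing to
$M-1$. For $M=4$ only, add the vectors with two entries $y_*$ and all others
zero. These come from a four-level party that shares one Bell pair with each of
two partners, that is, from $f_2(s)=\lfloor s/2\rfloor$ and $f_3(s)=s\bmod2$.
Then for every $M$, every pure state and all weights $w_k\ge0$,
\beq\label{weighted}
\Gamma(w)\,Y_j\le\sum_{k\ne j}w_kY_k,\qquad
\Gamma(w)=\min_{g\in\mathcal G}\,w\cdot g .
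\eeq
For $M\ne4$ this family is equivalent to (\ref{main}). For every $w$, equality
is attained by a state (\ref{code}) with $Y_j=1$.

Equal weights give the optimal polygon inequality,
\beq\label{gamma}
\gamma\,Y_j\le\sum_{k\ne j}Y_k .
\eeq
For $M\ne4$, convexity gives $\gamma=\sum_ky_{n_k}$ with the $M-1$ labels
divided as evenly as possible among the $N-1$ parties. For $N\ge3$ one finds
\beq\label{gammavalues}
\gamma=\begin{cases}2-2/\sqrt3\approx0.845,&M=3,4,\\[2pt]
1-\dfrac1{2M}+O(M^{-2}),&M\to\infty,\end{cases}
\eeq
uniformly in $N$, and $\gamma\ge0.88$ for all $M\ge5$. Thus $2-2/\sqrt3$ is the
best constant valid in all dimensions.\\

\noindent{\bf Connection to Purity Inequalities:} The linear entropy
$S_j=1-\tr\rho_j^2$ is related to $Y_j$ by
\beq
S_j=D\,Y_j(2-Y_j),\qquad D=1-1/M ,
\eeq
so earlier constraints can be compared directly with ours. We consider four of
them: the polygon inequality for $S_j$ \cite{Audenaert,Yang}; the polygon
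inequality for $1-\lam^{(j)}_{\max}$ \cite{HSS,Shi}; the bound
$S_3\ge\sqrt{2D}\,|Q_1-Q_2|-D(Q_1-Q_2)^2$ \cite{Morelli24}; and the bound
$S_1\le S_2+S_3-2D^2Y_2Y_3$, valid for $Y_2+Y_3\le1$ \cite{Morelli20}. The last
two concern three parties, and the last is sharp when the dimension of party 1
is unrestricted.

Take $N=3$, odd $M$ and $Y_1=1$, and ask how small the common value $Y_2=Y_3$
can be. The lower bounds are
\begin{center}
\begin{tabular}{lcc}
\hline
Constraint & Bound on $Y_2=Y_3$ & $M=9$\\
\hline
Refs.~\cite{Audenaert,Yang} & $1-1/\sqrt2$ & 0.293\\
Refs.~\cite{HSS,Shi,Morelli24} & $1-\sqrt{(M-1)/(2M)}$ & 0.333\\
Ref.~\cite{Morelli20} & $1/(2+\sqrt{2/M})$ & 0.405\\
Eq.~(\ref{gamma}) & $1-\sqrt{(M+1)/(4M)}$ & 0.473\\
\hline
\end{tabular}
\end{center}
The last line is attained. Its distance from $1/2$ is of order $1/M$, against
$1/\sqrt M$ for the line above. The earlier relations are nonlinear in the
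$Y_j$, so they can still exclude points that no linear inequality excludes, for
example near the origin.\\

\noindent{\bf Polytope Analysis:} Let $\mathcal R_M\subseteq[0,1]^N$ be the
inhabitable region, the set of vectors ${\bf Y}=(Y_1,\dots,Y_N)$ of pure
states. Let $\mathcal P_M$ be the part of the hypercube that satisfies
(\ref{weighted}) for all $j$ and $w$. Our second main result is
\beq\label{hull}
\mathcal P_2\subseteq\mathcal R_M,\qquad
\mathrm{conv}\,\mathcal R_M=\mathcal P_M .
\eeq
Moreover $\mathcal P_M$ is a polytope. It is spanned by the origin and the
vectors of the states (\ref{code}) with uniform $p$, with the parties taken in
any order. So the list (\ref{weighted}) is complete: together with
$0\le Y_j\le1$ it implies every linear inequality, homogeneous or not, that
holds for all pure states. The qubit polytope $\mathcal P_2$, conjectured to be
an outer bound on $\mathcal R_M$, is an inner bound.

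For three qubits the vertices are $(0,0,0)$, $(1,1,1)$ and the permutations of
$(1,1,0)$. For three qutrits the permutations of $(1,y_*,y_*)$ are added. Each
of the three faces through the origin splits into two, and the volume grows
from $1/2$ to $1/\sqrt3$.

Our third main result removes the convex hull for qutrits. Let $M=3$, let $N$ be
arbitrary, and order the parties so that $1\ge Y_1\ge\dots\ge Y_N\ge0$. Define
$x_k\in[0,\frac13]$ and $X$ by
\beq\label{xk}
3x_k(1-x_k)=\min\{Y_k(2-Y_k),\tfrac23\},\quad X=\sum_{k\ge3}x_k .
\eeq
Then ${\bf Y}$ belongs to a pure state \emph{if and only if}
\beq\label{qutrit}
Y_1\le F(Y_2,X),
\eeq
where, for $Y_2\ge y_*$,
\begin{subequations}
\beq\label{Fa}
F=Y_2+\sqrt3\,X ;
\eeq
for $Y_2<y_*$ and $X\le x_2$,
\beq\label{Fb}
F=1-\sqrt{(1-Y_2)^2-3X(1-x_2-X)}\,;
\eeq
and for $Y_2<y_*$ and $X>x_2$,
\beq\label{Fc}
F=\tfrac32\,(x_2+X).
\eeq
\end{subequations}
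This inequality is completely tight in the sense of \cite{QAE}, since pure
states fill the whole region that it allows. For $N=3$ the region can also be
extracted from the spectral polytope of \cite{Franz}, and three-qutrit purities
are studied in \cite{Aragon}. The new content of (\ref{qutrit}) is a closed
form for every $N$.

Unlike $\mathcal R_2$, the region $\mathcal R_3$ is not convex. The midpoint of
$(1,1,0)$ and $(1,y_*,y_*)$ has $x_3<1/6$ and violates (\ref{qutrit}).\\

\noindent{\bf Entanglement Additivity:} Let $Y_T=\sum_jY_j$. Inequality
(\ref{gamma}) says that the largest share available to one party is exactly
\beq\label{share}
\max\frac{Y_j}{Y_T}=\frac1{1+\gamma}\le\frac1{3-2/\sqrt3}\approx0.542 .
\eeq
A qubit can own at most half of the total. For $M,N\ge3$ a qudit can own a
strict majority, but only a narrow one.

The additivity $\mathcal A$ of \cite{QAE} is the $(N-1)$-dimensional volume of
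the section of the inhabitable region at fixed $Y_T$. For $Y_T\ge2$ the
polytope $\mathcal P_2$ already contains the whole section of the hypercube. By
(\ref{hull}), $\mathcal A$ is then \emph{independent of $M$}.

For $0<Y_T\le2$, compare the section with the simplex $Y_j\ge0$,
$\sum_jY_j=Y_T$, of volume $\mathcal A_0=\sqrt N\,Y_T^{N-1}/(N-1)!$. A cap
$Y_j\le\eta Y_T$ with $\eta\ge1/2$ removes $N$ disjoint corners, each of
relative volume $(1-\eta)^{N-1}$. Hence (\ref{hull}) and (\ref{share}) give
\beq
1-\frac N{2^{N-1}}\le\frac{\mathcal A}{\mathcal A_0}
\le1-N\Big(\frac{\gamma}{1+\gamma}\Big)^{N-1}.
\eeq
The left side is the qubit value. No dimension offers less freedom of sharing
than qubits do, and at fixed $N$ the excess is $O(1/M)$.\\

\noindent{\bf Summary:} The polygon inequality for the normalized Schmidt
weight fails for three or more parties in every dimension above two. Its
replacement, (\ref{main}) or (\ref{weighted}), gives the exact convex hull of
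the inhabitable region for all $M$ and $N$. The nonzero vertices come from
states in which one maximally mixed party spreads a classical label over the
others. The optimal polygon constant and the largest share of one party follow
in closed form. For qutrits, (\ref{qutrit}) gives the region itself. For
$M\ge4$ we have located the region between $\mathcal P_2$ and $\mathcal P_M$,
and its exact shape remains open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplementary Material}\end{center}

The proof of the first result writes $\sum_kw_kY_k$ as the energy of a sum of
one-party Hamiltonians and bounds it using the $M$ lowest levels. This device
is standard in the marginal problem \cite{Bravyi,Klyachko}, and Young tableaux
arise in a similar way when marginal entropies are minimized \cite{JJR}. The
new steps are Lemma 1, which reduces the problem to a maximally mixed party,
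and Lemma 2, which solves the discrete problem that remains. The inclusion
$\mathcal P_2\subseteq\mathcal R_M$ and the sufficiency of (\ref{qutrit}) use
the following known theorem.

\medskip\noindent
{\bf Convexity theorem} \cite{Kirwan}. \emph{For fixed $M$ and $N$, the tuples
$(\lam^{(1)},\dots,\lam^{(N)})$ of decreasingly ordered one-party spectra of
pure states form a convex set.}

\medskip
We take $j=1$ throughout. We write $t_+=\max(t,0)$, $u=(1/M,\dots,1/M)$, and
$\|\cdot\|$ for the Euclidean norm, so that $\|\lam-u\|=\sqrt D\,Q(\lam)$.
Inequalities between vectors are entrywise. Put $R_q=\sqrt{q(q-1)}$, so that
$y_n=1-R_{M-n}/R_M$. For $q\ge1$ the function $R_q=\sqrt{(q-1/2)^2-1/4}$ is
strictly concave with slope greater than 1. This gives the strict convexity of
$y_n$ and the concavity of $J$.

\bigskip\noindent{\bf A. Equivalent forms of the inequality.}
We use an elementary \emph{rounding fact}. If $L$ is an integer and
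$\sum_kz_k\ge L$, then $z$ is an average of integer vectors $n$ with
$n_k\in\{\lfloor z_k\rfloor,\lceil z_k\rceil\}$ and $\sum_kn_k\ge L$. Indeed,
cut the box $\prod_k[\lfloor z_k\rfloor,\lceil z_k\rceil]$ by the constraint on
the sum. A vertex has at most one noninteger coordinate, and it can have one
only if its sum equals $L$, which is then impossible. If $\sum_kz_k=L$, all the
vectors in the average have sum $L$.

For a vector $v=(v_2,\dots,v_N)\ge0$ consider the statements
\[
\text{(i) }\sum_kJ(v_k)\ge M-1;\qquad
\text{(ii) }v\ge\bar g\text{ for some }\bar g\in\mathrm{conv}\,\mathcal G;\qquad
\text{(iii) }w\cdot v\ge\Gamma(w)\text{ for all }w\ge0 .
\]
Statements (ii) and (iii) are equivalent by the separating hyperplane theorem.
For every $M$, (i) implies (ii). To see this, round $z_k=J(v_k)$ with $L=M-1$.
Since $J$ is affine between its nodes, the average of $y_{n_k}$ is
$\min(v_k,1)$, and lowering the $n_k$ until they sum to $M-1$ only lowers the
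$y_{n_k}$. For $M\ne4$, (ii) implies (i), because $J$ is concave and
nondecreasing and (i) holds on $\mathcal G$. Taking $v_k=Y_k/Y_1$ shows that
(\ref{main}) and (\ref{weighted}) are equivalent for $M\ne4$.

\bigskip\noindent{\bf B. Energy levels.}
An \emph{energy vector} is a list $E=(E_0\le\dots\le E_{M-1})$, with mean
$\bar E$. For $c>0$ let $B(c)$ be the set of energy vectors with
\beq
\sum_i(c-E_i)^2\le c^2 .
\eeq
Their entries are nonnegative. Write $E\wedge\tau$ for the vector with entries
$\min(E_i,\tau)$. Write $a\oplus b$ for the ordered list of the $M$ smallest of
the $M^2$ sums $a_k+b_l$. The operation $\oplus$ is commutative, associative
and monotone, and $(a\oplus b)_i\le a_i+b_0$. We need three facts.

\smallskip\noindent
(F1) \emph{If $E\in B(c)$, then $\lam\cdot E\ge\bar E\,Y(\lam)$ for every
probability vector $\lam$.} Indeed
$\sum_i(E_i-\bar E)^2\le c^2-M(c-\bar E)^2\le\bar E^2/D$, where the last step
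maximizes over $c$. The Cauchy--Schwarz inequality then gives
$\lam\cdot E\ge\bar E-\|\lam-u\|\,\bar E/\sqrt D=\bar E\,Y(\lam)$.

\smallskip\noindent
(F2) \emph{For every decreasing probability vector $\lam$ there is $E\in B(1)$
with $\bar E=D$ and $\lam\cdot E=D\,Y(\lam)$.} Take
$E_i=D-(\lam_i-1/M)/Q(\lam)$, for which $\sum_i(1-E_i)^2=1/M+D=1$. If
$Q(\lam)=0$, take $E_i=D$.

\smallskip\noindent
(F3) \emph{If $E\in B(c)$ and $\tau>0$, then
$E\wedge\tau\in B(\min(c,\tau))$.} For $\tau\ge c$ no entry moves away from
$c$. For $\tau<c$ use $(1-E_i/\tau)_+\le(1-E_i/c)_+$.

\medskip\noindent
{\bf Lemma 1.} \emph{Let $a\in B(c_a)$, $b\in B(c_b)$,
$0<c\le\min(c_a,c_b)$ and $c\le\tau\le\infty$. Put
$E=(a\oplus b)\wedge\tau$. If $\tau=c$, or if $\bar E\le Dc$, then
$E\in B(c)$.}

\medskip\noindent
\emph{Proof.} The case $\tau=c$ is essentially the argument of
\cite{Audenaert}. From $(1-s-t)_+\le(1-s)_+(1-t)_+$ for $s,t\ge0$, and from
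(F3),
\[
\sum_i(1-E_i/c)^2\le\sum_k(1-a_k/c)_+^2\,\sum_l(1-b_l/c)_+^2\le1 .
\]

Now suppose $\bar E\le Dc$. Replacing $a,b$ by $a\wedge\tau$, $b\wedge\tau$
does not change $E$, so by (F3) we may assume $c\le c_a,c_b\le\tau$. By
symmetry assume $c_a-a_0\le c_b-b_0$, and rescale so that $c_a=1$. Then
$c\le1\le\tau$. Set
\[
\alpha_i=1-a_i,\qquad Z_i=1-E_i,\qquad\epsilon=1-c,\qquad\sigma=\sum_iZ_i-1 .
\]
The hypotheses give $\sum_i\alpha_i^2\le1$ and
$\sigma\ge(M-1)\epsilon\ge\epsilon\ge0$. Since $\tau\ge1$, the positive entries
of $Z$ have the form $\alpha_k-b_l$, with distinct pairs $(k,l)$. There is at
least one such entry, so $b_0<\alpha_0\le c_b-b_0$. Define
\[
\delta=\sqrt{b_0/c_b}<1/\sqrt2,\qquad\kappa=2-\delta,\qquad
h(z)=z^2+\kappa b_0z .
\]
We claim that
\beq\label{hclaim}
\sum_ih(Z_i)\le1+\kappa\delta^2 .
\eeq
We charge the negative entries of $Z$ to the negative entries of $\alpha$, and
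the positive entries to the positive ones.

\emph{Negative entries.} We have $Z_i\ge\alpha_i-b_0$. If $Z_i<0$,
multiplication by $Z_i$ gives $b_0Z_i\le\alpha_iZ_i-Z_i^2$. Therefore
\beq\label{neg}
h(Z_i)\le\kappa\alpha_iZ_i-(\kappa-1)Z_i^2
\le\frac{\kappa^2}{4(\kappa-1)}(-\alpha_i)_+^2
\le(1+\kappa\delta^2)(-\alpha_i)_+^2 .
\eeq
The last step uses $\kappa^2/[4(\kappa-1)]=1+\delta^2/[4(1-\delta)]$, together
with $4(1-\delta)>1$ and $\kappa>1$.

\emph{Positive entries.} We show that
\beq\label{pos}
\phi(t):=\sum_lh\big((t-b_l)_+\big)\le(1+\kappa\delta^2)\,t^2
\qquad\text{for }0<t\le c_b-b_0 .
\eeq
This statement is homogeneous in $(t,b,c_b)$, so in proving it we may take
$c_b=1$ and $b_0=\delta^2$. For each $x\ge b_0$ the function $h((t-x)_+)/t^2$
is nondecreasing in $t>0$, because for $z=t-x>0$
\[
t\,h'(z)-2h(z)=z(2x-\kappa b_0)+\kappa b_0x\ge0 .
\]
It therefore suffices to treat $t=1-b_0$. Put $\beta_l=1-b_l$, so that
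$t-b_l=\beta_l-b_0$. Since $b\in B(1)$,
\[
\sum_{l\ge1}\beta_l^2\le1-(1-b_0)^2=r^2,\qquad r=\delta\sqrt{2-\delta^2}\ge b_0 .
\]
A term with $l\ge1$ vanishes unless $b_0<\beta_l\le r$. In that case the same
monotonicity, with $x=b_0$, bounds it by $\beta_l^2\,h(r-b_0)/r^2$. Thus
\[
\phi(1-b_0)\le h(1-2b_0)+h(r-b_0)
=1-\delta^3-\delta^4\big(2-3\delta+\sqrt{2-\delta^2}\big).
\]
The right side of (\ref{pos}) at $t=1-b_0$ is
\[
(1+\kappa\delta^2)(1-\delta^2)^2
=1-\delta^3-\delta^4\big(3-2\delta-2\delta^2+\delta^3\big).
\]
The second expression minus the first is
$\delta^4[\sqrt{2-\delta^2}-1-\delta(1-\delta)^2]
\ge\delta^4[\sqrt{3/2}-1-4/27]\ge0$. This proves (\ref{pos}).

\emph{Conclusion.} Return to the scale $c_a=1$. The positive entries of $Z$
contribute at most $\sum_{\alpha_k>0}\phi(\alpha_k)$ to the sum in
(\ref{hclaim}), and each $\alpha_k\le\alpha_0\le c_b-b_0$. So (\ref{neg}),
(\ref{pos}) and $\sum_i\alpha_i^2\le1$ prove (\ref{hclaim}). Since
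$b_0=\delta^2c_b$, that inequality reads
\[
\sum_iZ_i^2\le1+\kappa\delta^2\,[1-c_b(1+\sigma)] .
\]
As $c_b\ge1-\epsilon$ and $\sigma\ge\epsilon$, the bracket is at most
$\epsilon-\sigma+\epsilon\sigma\le\epsilon\sigma$. Also
$0\le\kappa\delta^2\le1$. Hence $\sum_iZ_i^2\le1+\epsilon\sigma$, and
\[
\sum_i(c-E_i)^2=\sum_i(Z_i-\epsilon)^2
\le1-2\epsilon-\epsilon\sigma+M\epsilon^2\le(1-\epsilon)^2=c^2 ,
\]
where we used $\sigma\ge(M-1)\epsilon$. \hfill$\square$

\bigskip\noindent{\bf C. The discrete problem.}
A \emph{diagram} is a set $\Delta$ of $M$ points of $\mathbb Z_{\ge0}^{N-1}$
that contains, with each point, all points entrywise below it. Its coordinates
are indexed by $k=2,\dots,N$. Let $\mu^{(k)}$ be the distribution of the $k$th
coordinate of a uniformly chosen point of $\Delta$.

\medskip\noindent
{\bf Lemma 2.} \emph{For every diagram and all $w\ge0$,
$\sum_kw_kY(\mu^{(k)})\ge\Gamma(w)$.}

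\medskip\noindent
\emph{Proof.} Put $v_k=Y(\mu^{(k)})$. By Section A it suffices to show that
$\sum_kJ(v_k)\ge M-1$ or that $v\in\mathcal G$. For a fixed $k$, let
$m_0\ge m_1\ge\dots\ge m_\ell\ge1$ count the points whose $k$th coordinate is
$0,1,\dots,\ell$, where $\ell$ is the largest value that occurs. Then
\[
v_k=1-\sqrt\Pi/R_M,\qquad\Pi=\sum_im_i(m_i-1).
\]
Define $z_k=(M-m_0+\ell)/2$. Here $M-m_0$ counts the points with nonzero $k$th
coordinate, and $\ell$ counts the nonzero points on the $k$th axis. Every
nonzero point either lies on an axis or has at least two nonzero coordinates,
so it contributes at least 1 to $\sum_kz_k$. Thus $\sum_kz_k\ge M-1$.

We claim that $J(v_k)\ge z_k$ unless the counts are $(2,2,1,\dots,1)$, possibly
with no ones. Let $e=\sum_{i\ge1}(m_i-1)$ and $q=M-z_k=m_0+e/2$. Then
\[
\Pi\le m_0(m_0-1)+e\,m_1,\qquad
q(q-1)=m_0(m_0-1)+e\,\big(m_0-\tfrac12+\tfrac e4\big),
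\]
with $m_1=0$ if $\ell=0$. So $\Pi\le q(q-1)$ if $e=0$, if $e\ge2$, or if
$m_1<m_0$. The remaining case, $e=1$ and $m_1=m_0$, is the stated exception.

If $q$ is an integer, $\Pi\le q(q-1)$ says that $v_k\ge y_{z_k}$. If
$q=i+\frac12$ with an integer $i\ge1$, then $\Pi\le i^2-\frac14$, and since
$\Pi$ is an integer,
\[
\Pi\le i^2-1\le R_iR_{i+1}\le\tfrac14(R_i+R_{i+1})^2 .
\]
This says that $v_k\ge\frac12(y_{z_k-1/2}+y_{z_k+1/2})$. In both cases
$J(v_k)\ge z_k$, which proves the lemma when no coordinate is exceptional.

Suppose that coordinate $k$ is exceptional, so that $M\ge4$. The layer with
$k$th coordinate 0 consists of the origin and one unit vector ${\bf e}_l$, and
\[
\Delta=\{0,{\bf e}_k,\dots,(M-3){\bf e}_k\}\cup\{{\bf e}_l,{\bf e}_l+{\bf e}_k\}.
\]
For $M=4$ this is a square, with $v_k=v_l=y_*$, so $v\in\mathcal G$. For
$M\ge5$, coordinate $k$ has $\Pi=4$ and coordinate $l$ has
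$\Pi=R_{M-2}^2+2$. Using $R_{M-2}^2\ge6$ and $R_{M-1}-R_{M-2}>1$,
\begin{align*}
J(v_k)&=M-2-\frac{2-\sqrt2}{\sqrt6-\sqrt2}>M-2.57,\\
J(v_l)&=2-\frac{\sqrt{R_{M-2}^2+2}-R_{M-2}}{R_{M-1}-R_{M-2}}
\ge2-(\sqrt8-\sqrt6)>1.62 .
\end{align*}
The sum exceeds $M-1$. \hfill$\square$

\bigskip\noindent{\bf D. Proof of the first result.}
By continuity, relabeling and scaling we may assume $1=w_2\le\dots\le w_N$.
Call an energy vector \emph{$k$-admissible} if it lies in some $B(c)$ and has
mean at least $Dw_k$. Call $A$ \emph{$m$-composite} if
$A=\bigoplus_{k\in I}A^{(k)}$ for a nonempty $I\subseteq\{2,\dots,m\}$, where
each $A^{(k)}$ is $k$-admissible.

Every composite vector satisfies
\beq\label{mean}
\bar A\ge D\,\Gamma(w).
\eeq
To see this, order the index tuples $(i_k)_{k\in I}$ by the energy
$\sum_kA^{(k)}_{i_k}$, breaking ties by $\sum_ki_k$. The first $M$ tuples,
padded with zeros for $k\notin I$, form a diagram. By (F1) and Lemma 2,
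$\bar A=\sum_{k\in I}\mu^{(k)}\cdot A^{(k)}\ge D\sum_kw_kY(\mu^{(k)})\ge
D\,\Gamma(w)$.

Given a pure state, let $E^{(k)}$ be $w_k$ times the vector that (F2) assigns
to $\lam^{(k)}$. It lies in $B(w_k)$ and is $k$-admissible. We claim that for
each $m=2,\dots,N$ there is an $m$-composite $A\in B(1)$ with
$A\le E^{(2)}\oplus\dots\oplus E^{(m)}$.

For $m=2$ take $A=E^{(2)}$. Given $A$ for $m$, put $A'=A\oplus E^{(m+1)}$ and
apply Lemma 1 with $c_a=c=1$ and $c_b=w_{m+1}$. If the mean of $A'$ is at most
$D$, the choice $\tau=\infty$ gives $A'\in B(1)$, and $A'$ serves for $m+1$.
Otherwise let $\tau$ be the least number $\ge1$ for which $A'\wedge\tau$ has
mean at least $D$. Either $\tau=1$ or that mean equals $D$, so Lemma 1 gives
$A'\wedge\tau\in B(1)$. This vector is 2-admissible, hence composite with
$I=\{2\}$, and it serves for $m+1$. The claim follows.

Let $H_k$ be diagonal in an eigenbasis of $\rho_k$, with eigenvalues $E^{(k)}$,
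so that $\tr\rho_kH_k=Dw_kY_k$. The $M$ lowest levels of $\sum_{k\ge2}H_k$ are
$E^{(2)}\oplus\dots\oplus E^{(N)}$. By the Schmidt decomposition, the state
$\rho_{2\dots N}$ of the parties $2,\dots,N$ has spectrum $\lam^{(1)}$ padded
with zeros. At fixed spectrum the energy is least when the largest weights
occupy the lowest levels. With the vector $A$ for $m=N$, (F1) and (\ref{mean})
give
\[
D\sum_{k\ge2}w_kY_k=\tr\Big(\rho_{2\dots N}\sum_{k\ge2}H_k\Big)
\ge\lam^{(1)}\cdot\big(E^{(2)}\oplus\dots\oplus E^{(N)}\big)
\ge\lam^{(1)}\cdot A\ge\bar A\,Y_1\ge D\,\Gamma(w)\,Y_1 .
\]
This proves (\ref{weighted}), and (\ref{main}) follows by Section A.
\hfill$\square$

\medskip
For (\ref{gammavalues}), convexity gives $y_n\ge ny_1$. So whenever
$\sum_kn_k=M-1$,
\[
\sum_ky_{n_k}\ge(M-1)\big(1-\sqrt{1-2/M}\big)\ge1-\frac1{2M}-\frac1{2M^2}.
\]
For $M\ge5$ this is at least $0.88$. For $M=4$ the middle expression is
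$3-3/\sqrt2>2y_*$, so $\gamma=2y_*$ when $N\ge3$. For $M=3$ we have $y_1=y_*$,
and again $\gamma=2y_*$. For large $M$, split the labels as evenly as possible
between two parties and use $R_q=q-\frac12+O(1/q)$. This gives the matching
bound $\gamma\le(M-1)/(M-\frac12)+O(M^{-2})$.

\bigskip\noindent{\bf E. Proof of the second result.}
The set $\mathcal P_M$ is convex and, by Section D, contains $\mathcal R_M$.
Conversely, let ${\bf Y}\in\mathcal P_M$ be nonzero, with largest coordinate
$Y_1$, and put $v_k=Y_k/Y_1\le1$. By Section A, $v\ge\bar g$ for some
$\bar g\in\mathrm{conv}\,\mathcal G$. Write $v_k=(1-t_k)\bar g_k+t_k$ with
$t_k\in[0,1]$.

Draw a random $g\in\mathcal G$ with average $\bar g$, and take a state
(\ref{code}) with uniform $p$ and entanglement vector $(1,g)$. Independently
for each $k$, with probability $t_k$, replace $f_k$ by the identity map. The
strings remain distinct, $Y_k$ becomes 1, and the other entanglements do not
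change. The average vector of the resulting states is $(1,v)$. Hence
${\bf Y}=Y_1\cdot(1,v)$ is a convex combination of their vectors and the
origin, which belongs to a product state. There are finitely many such states,
so $\mathcal P_M=\mathrm{conv}\,\mathcal R_M$ is a polytope.

For $M=2$ the same argument shows that $\mathcal P_2$ is spanned by the $0/1$
vectors whose number of ones differs from one. In dimension $M$ each of these
vectors belongs to a product state, or to an $M$-level GHZ state on the marked
parties times a product state on the rest. The spectra are then $u$ or
$(1,0,\dots,0)$. By the convexity theorem, for every ${\bf Y}\in\mathcal P_2$
there is a pure state with $\lam^{(k)}=(1-Y_k)(1,0,\dots,0)+Y_ku$. This
spectrum has entanglement $Y_k$, so $\mathcal P_2\subseteq\mathcal R_M$.
\hfill$\square$

\bigskip\noindent{\bf F. Proof of the third result.}
A decreasing qutrit spectrum $\lam=(\lam_0,\lam_1,\lam_2)$ is described by $Q$
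and an angle $\theta\in[0,\pi/3]$ through
\[
Q\cos\theta=\tfrac12(3\lam_0-1),\qquad Q\sin\theta=\tfrac{\sqrt3}2(\lam_1-\lam_2).
\]
It follows that $3\lam_2=1-2Q\cos(\frac\pi3-\theta)$ and
$\lam_0-\lam_2=\frac2{\sqrt3}Q\cos(\frac\pi6-\theta)$, and that
\beq\label{top}
Y(\lam)\le\tfrac32(1-\lam_0),\quad\text{with equality if }\lam_1=\lam_2 .
\eeq
Fix $Y\le y_*$, that is, $Q\ge1/\sqrt3$, and define $x$ as in (\ref{xk}). The
condition $\lam_2\ge0$ confines $\theta$ to an interval $[0,\theta_{\max}]$
with $\theta_{\max}\le\pi/6$, and the spectrum at $\theta_{\max}$ is
$(1-x,x,0)$. As $\theta$ increases along this interval, $\lam_0$ decreases,
$\lam_0-\lam_2$ increases, and $\lam_1-\lam_2$ increases from 0 to $x$. In
particular,
\beq\label{arc}
1-\lam_0\le x,\qquad\lam_0-\lam_2\le1-x .
\eeq

\emph{Necessity.} If $Y_3>y_*$, then $Y_2>y_*$ and $X\ge1/3$, so $F\ge1$ and
there is nothing to prove. Otherwise (\ref{arc}) applies to every party
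$k\ge3$. Project each of these parties onto its leading eigenvector; related
arguments appear in \cite{HSS,Morelli24}. By the union bound the projection
fails with probability $\epsilon\le X$. Thus $\rho_{12}$ is an unnormalized
pure state of weight $1-\epsilon$ plus a positive operator. The two marginals
of the pure part have a common spectrum $\nu$. By Weyl's monotonicity theorem,
$\mu:=\lam^{(1)}\ge\nu$ and $\lam:=\lam^{(2)}\ge\nu$. Hence
\beq\label{TV}
\sum_i(\mu_i-\lam_i)_+=\sum_i(\lam_i-\mu_i)_+\le X .
\eeq

This gives $\|\mu-\lam\|\le\sqrt2X$, and so $Y_1-Y_2\le\sqrt3X$, which is case
(\ref{Fa}). With (\ref{top}) it also gives
\beq\label{top2}
Y_1\le\tfrac32(1-\lam_0+X),
\eeq
and case (\ref{Fc}) follows from (\ref{arc}).

In case (\ref{Fb}), suppose first that $\lam_1-\lam_2\ge X$. The vector
$\hat\lam=(\lam_0-X,\lam_1,\lam_2+X)$ is decreasing, since
$\lam_0-\lam_1\ge1-2x_2\ge x_2\ge X$. By (\ref{TV}),
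\[
\hat\lam\cdot(\mu-\lam)\ge-X(\hat\lam_0-\hat\lam_2)=\hat\lam\cdot(\hat\lam-\lam).
\]
So $\hat\lam\cdot\mu\ge\|\hat\lam\|^2$, which implies $\|\mu\|\ge\|\hat\lam\|$
and $Y_1\le Y(\hat\lam)$. By (\ref{arc}),
\beq\label{hat}
Q(\hat\lam)^2=Q_2^2-3X(\lam_0-\lam_2-X)\ge Q_2^2-3X(1-x_2-X),
\eeq
that is, $Y(\hat\lam)\le F$.

If instead $\lam_1-\lam_2<X$, increase $\theta$ at fixed $Q_2$ until reaching a
spectrum $\lam'$ with $\lam'_1-\lam'_2=X$. This is possible because
$X\le x_2$, and $\lam'_0\le\lam_0$. The two smaller entries of
$\hat\lam'=(\lam'_0-X,\lam'_1,\lam'_2+X)$ are equal. So (\ref{top2}),
(\ref{top}), and (\ref{hat}) applied to $\lam'$, give
$Y_1\le\frac32(1-\lam'_0+X)=Y(\hat\lam')\le F$.

\emph{Sufficiency.} The function $F$ is continuous in $X$, and
$F(Y_2,0)=Y_2\le Y_1$. If (\ref{qutrit}) holds, we can therefore choose
numbers $x'_k\in[0,x_k]$, for $k\ge3$, whose sum $X'$ satisfies
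$F(Y_2,X')=Y_1$. According to the case that applies to $(Y_2,X')$, put
\begin{align*}
\text{(\ref{Fa}):}\quad&p=\big(\tfrac13+\tfrac{1-Y_1}{\sqrt3},\ \tfrac13,\
\tfrac13-\tfrac{1-Y_1}{\sqrt3}\big),&&\lam=(p_0+X',\ p_1,\ p_2-X');\\
\text{(\ref{Fb}):}\quad&p=(1-x_2-X',\ x_2,\ X'),&&\lam=(1-x_2,\ x_2,\ 0);\\
\text{(\ref{Fc}):}\quad&p=\big(1-\tfrac23Y_1,\ \tfrac13Y_1,\ \tfrac13Y_1\big),
&&\lam=(1-x_2,\ x_2,\ 0).
\end{align*}
In each case $p$ and $\lam$ are decreasing probability vectors with $Y(p)=Y_1$
and $Y(\lam)=Y_2$. We form a random state (\ref{code}) with this $p$ by
distributing the labels 1 and 2. A party holding only label $s$ has ordered
spectrum $(1-p_s,p_s,0)$, and a party holding both has spectrum $p$.

In the first two cases $X'\le p_2$. Give label 1 to party 2. Give label 2 to
party $k\ge3$ with probability $x'_k/p_2$ (read as 0 if $p_2=0$), and to party
2 with the remaining probability. In the third case $p_1=p_2=(x_2+X')/2$. The
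numbers $x_2/p_1$ and $x'_k/p_1$ sum to 2, and they are at most 1 because
$x'_k\le x_2<X'$. By the rounding fact there is a random pair of distinct
parties with these inclusion probabilities. Give one label to each member of
the pair. In all cases the average ordered spectra are $p$ for party 1, $\lam$
for party 2, and $(1-x'_k,x'_k,0)$ for party $k\ge3$.

Finally, independently for each $k\ge3$, replace $f_k$ by the identity map with
probability $t_k$. The average spectrum of party $k$ becomes
$(1-t_k)(1-x'_k,x'_k,0)+t_kp$, and no other spectrum changes. Its entanglement
is continuous in $t_k$, is at most $Y_k$ at $t_k=0$, and equals $Y_1\ge Y_k$ at
$t_k=1$. Choose $t_k$ so that it equals $Y_k$. By the convexity theorem a
single pure state has these average spectra, and its entanglement vector is
${\bf Y}$. \hfill$\square$

\end{document}
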